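\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{condition}{Assumption}
\numberwithin{equation}{section}

\begin{document}

\title{Entrance measures for time-inhomogeneous Markov semigroups: a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Harris-type theorem of Feng, Qu and Zhao for Markov semigroups that may expand, or fail to mix, on many time intervals. The proof follows one explicit function of the mass and the Lyapunov moment of a signed measure. It has no parameter to tune, and it gives an explicit rate under weaker hypotheses. One part of the original statement is false: if there are expanding intervals and the hypotheses hold only along a sparse subsequence, the distance weighted by the Lyapunov function $V$ may diverge. We give a counterexample and prove a corrected statement. Existence and uniqueness of the entrance measure, and convergence with a weight $V^{\theta}$, always hold. The original estimates with weight $V$ hold whenever the Lyapunov factors have asymptotic mean at most one, which covers the applications in the original paper. For stochastic differential equations (SDEs), a short change of measure replaces the lower bound for the transition density.

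\medskip
\noindent{\bf MSC2020 subject classifications:} Primary 60J05, 60B10; secondary 60H10.
\end{abstract}

\tableofcontents

\section{Introduction to the problem and main results}

A Markov process whose transition mechanism changes with time usually has no invariant measure. The role of equilibrium is played by an entrance measure (Dynkin \cite{Dy}), a family of laws indexed by the real line and carried into one another by the dynamics. One wants to know whether the process, started in the remote past, approaches such a family, and how fast.

For time-homogeneous chains the basic tool is Harris's theorem. Hairer-Mattingly \cite{HM} proved it by a one-step contraction in a weighted total variation norm, and Ca\~nizo-Mischler \cite{CM} shortened the argument further. Time-dependent versions are found in Douc-Moulines-Rosenthal \cite{DMR}, Arnaudon-Del Moral-Ouhabaz \cite{ADO} and Liu-Lu \cite{LL}. Lovas-R\'asonyi \cite{LR} and Truquet \cite{Tr} treat chains in a random environment that contract on average. Feng-Qu-Zhao \cite[Theorem 1.1]{FQZ} consider deterministic environments and assume only averaged conditions along a subsequence of a partition of the time axis. That theorem is the subject of this paper.

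Let $P(t,s,x,\cdot)$, $t\ge s$, be a Markov transition function on a measurable space $\mathbb X$. We write $P(t,s)$ for its action on functions and $P^*(t,s)$ for its action on measures. An \emph{entrance measure} is a map $\mu:\mathbb R\to\mathcal P(\mathbb X)$ with $P^*(t,s)\mu_s=\mu_t$ for all $t\ge s$.

\begin{condition}\label{A1}
There are a measurable $V:\mathbb X\to[0,\infty)$, a constant $R>0$ and finite numbers $\gamma(t,s),K(t,s)\ge0$, $\eta(t,s)\in[0,1)$ such that, for all $t\ge s$,
\begin{description}
\item[(i)] $P(t,s)V\le\gamma(t,s)V+K(t,s)$;
\item[(ii)] $\|P(t,s,x,\cdot)-P(t,s,y,\cdot)\|_{TV}\le2(1-\eta(t,s))$ whenever $V(x),V(y)\le R$.
\end{description}
\end{condition}

Here $\|m\|_{TV}=|m|(\mathbb X)$. Condition (ii) follows from the minorization $P(t,s,x,\cdot)\ge\eta(t,s)\nu$ on $\{V\le R\}$ assumed in \cite{FQZ}. For a signed measure $m$ and $0\le p\le1$, put
\[
\|m\|_p:=\int_{\mathbb X}(1+V/R)^p\,d|m|\ \ge\ \|m\|_{TV}.
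\]
The distance used in \cite{FQZ} is $\rho_\beta(\mu_1,\mu_2)=\int(1+\beta V)\,d|\mu_1-\mu_2|$. It equals $\|\mu_1-\mu_2\|_1$ for $\beta=1/R$, and all $\beta>0$ give equivalent distances. For $\mathcal A\subset\mathbb R$, let $\mathcal M_{\mathcal A}$ be the set of maps $\mu:\mathbb R\to\mathcal P(\mathbb X)$ with $\sup_{t\in\mathcal A}\mu_t(V)<\infty$.

Given times $t_0\ge t_1\ge\cdots$, write $\gamma_i,K_i,\eta_i$ for the values of the three functions at $(t_{i-1},t_i)$. A sequence $t_n\downarrow-\infty$ is a \emph{well-controlled partition} if $\gamma:=\sup_i\gamma_i$ and $K:=\sup_iK_i$ are finite. For $\delta\in(0,1)$, let $n^\delta$ be the number of $i\le n$ with $\eta_i\ge\delta$, and let $\bar\gamma_n^\delta$ be the mean of $\gamma_i$ over these $i$.

\begin{theorem}\label{main}
Suppose Assumption \ref{A1} holds. Let $\{t_n\}$ be a well-controlled partition, $\mathcal A=\{t_{n_k}\}_{k\ge1}$ a subsequence, and $\delta,\varpi,\gamma^*\in(0,1)$ constants such that
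\begin{gather}
\liminf_{k\to\infty}\frac{n_k^\delta}{n_k}>\varpi,\qquad
\limsup_{k\to\infty}\bar\gamma^\delta_{n_k}<\gamma^*,\label{H1}\\
c:=\varpi(1-\gamma^*)-(1-\varpi)(\gamma-1)^+-K/R>0.\label{H2}
\end{gather}
Put $\theta=\delta/(1+\delta)$ and $r=e^{-\theta c}$. Take $p=1$ if
\begin{equation}\label{H3}
\limsup_{n\to\infty}\frac{\gamma_1+\cdots+\gamma_n}{n}\le1,
\end{equation}
and $p=\theta$ otherwise.
\begin{itemize}
\item[(i)] For each $t\in\mathbb R$ there is $C_t<\infty$ such that, for all $t_{n_k}\le t$ and $\mu_1,\mu_2\in\mathcal P(\mathbb X)$,
\begin{equation}\label{C1}
\|P^*(t,t_{n_k})(\mu_1-\mu_2)\|_p\le C_t\,r^{n_k}\|\mu_1-\mu_2\|_1 .
\end{equation}
\item[(ii)] If also $\ell:=\sup_{j\ge i\ge1}P(t_{n_i},t_{n_j})V(x_0)<\infty$ for some $x_0$, then $P$ has exactly one entrance measure $\mu$ in $\mathcal M_{\mathcal A}$. For all $x$ and $t_{n_k}\le t$,
\begin{equation}\label{C2}
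\|P(t,t_{n_k},x,\cdot)-\mu_t\|_p\le C_t\,r^{n_k}\Big(2+\frac{V(x)+\ell}{R}\Big).
\end{equation}
\end{itemize}
Condition \eqref{H3} is automatic if $\gamma\le1$, or if $n_{k+1}/n_k\to1$.
\end{theorem}

In \cite[Theorem 1.1]{FQZ}, \eqref{H2} is replaced by
\begin{equation}\label{old}
\gamma^*<1-\frac{2K}{R},\qquad
\varpi>\frac{(\gamma-1)^+R+2K}{(\gamma-1)^+R+(1-\gamma^*)R}.
\end{equation}
These inequalities say exactly that $c>K/R$, so our hypotheses are weaker. On the other hand, \cite{FQZ} asserts \eqref{C1} and \eqref{C2} with $p=1$ without assuming \eqref{H3}. We do not prove that assertion, because it is false.

\begin{theorem}\label{counter}
For every $\gamma>1$ there is a transition function on $[0,\infty)$ that satisfies all hypotheses of \cite[Theorem 1.1 (i) and (ii)]{FQZ}, with $V(x)=x$ and this value of $\gamma$, and has the following property. Its entrance measure is $\mu_t\equiv\delta_0$, and for every $\beta>0$,
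\[
\rho_\beta\big(P(0,t_{n_k},1,\cdot),P(0,t_{n_k},0,\cdot)\big)
=\rho_\beta\big(P(0,t_{n_k},1,\cdot),\mu_0\big)\longrightarrow\infty .
\]
\end{theorem}

Thus the bound $1$ in \eqref{H3} cannot be raised. The example also shows that, without \eqref{H3}, an exponent $p$ of order $\delta$ is the best possible. In the applications made in \cite[Sections 4 and 5]{FQZ}, the averages are checked along the whole partition. There $n_k=k$, and Theorem \ref{main} gives the estimates with $p=1$.

Our starting point is the second proof of Harris's theorem in Ca\~nizo-Mischler \cite[Section 3]{CM}. It reduces the problem to two inequalities, for the mass $u$ and the moment $v$ of a difference of two laws, and Lemma \ref{two} is a variant of that reduction. For a fixed kernel one finishes by computing the eigenvalues of a $2\times2$ matrix, but eigenvalues do not control products of varying matrices. A fixed norm $\rho_\beta$ is not suitable either, since mixing steps call for small $\beta$ and expanding steps for large $\beta$.

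The new ingredient is the function $N=u\,e^{\theta\varphi(v/u)}$, where $\varphi$ is linear on $[0,1]$ and logarithmic beyond. In each step, $\log N$ increases by at most an explicit amount that is affine in $K_i$ and $\gamma_i$ (or in $(\gamma_i-1)^+$). Summing these amounts gives \eqref{H2} directly. For large $v/u$, $N$ is a multiple of $u^{1-\theta}v^\theta$. Geometric means of this kind occur in Hairer-Mattingly-Scheutzow \cite{HMS}, and trading drift against visits to a small set goes back to Rosenthal \cite{Ro}; see also \cite{DMR}. Passing from total variation to the weight $V$ by iterating the drift inequality is a familiar step; see Jerison \cite[Section 4]{Je}.

Section \ref{S2} contains the whole proof of Theorem \ref{main}. Section \ref{S3} recovers the results \cite[Theorems 4.7 and 4.8]{FQZ} for SDEs without density estimates. Theorem \ref{counter} is proved in Section \ref{S4}, which can be read independently.

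\section{Long time contraction and entrance measures}\label{S2}

In this section $m$ is a signed measure with $m(\mathbb X)=0$ and $\|m\|_1<\infty$, and $m=m^+-m^-$ is its Jordan decomposition. Define
\[
u=u(m):=m^+(\mathbb X)=m^-(\mathbb X),\qquad
v=v(m):=R^{-1}\max\{m^+(V),m^-(V)\},
\]
so that $2u+v\le\|m\|_1\le2(u+v)$.

We first study one step. Fix a Markov kernel $P$ satisfying Assumption \ref{A1} with constants $\gamma,K,\eta$, and put $\kappa=K/R$. A prime marks quantities belonging to $P^*m$.

\begin{lemma}\label{two}
We have $v'\le\gamma v+\kappa u$ and $u'\le u-\eta(u-v)^+$.
\end{lemma}

\begin{proof}
The Jordan decomposition is minimal, so $(P^*m)^\pm\le P^*(m^\pm)$. Integrating $V$ gives the first inequality, and integrating $1$ gives $u'\le u$.

Suppose $w:=u-v>0$. Markov's inequality gives $m^\pm(V\le R)\ge w$, so there are measures $0\le\lambda^\pm\le m^\pm$ of mass $w$ carried by $\{V\le R\}$. Averaging Assumption \ref{A1} (ii) over $\lambda^+\otimes\lambda^-$ gives $\|P^*(\lambda^+-\lambda^-)\|_{TV}\le2(1-\eta)w$. The rest of $m$ has total variation $2(u-w)$. Hence $2u'\le2(1-\eta)w+2(u-w)=2(u-\eta w)$.
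\end{proof}

Fix $\delta\in(0,1)$ and $\theta=\delta/(1+\delta)$. Define $N(0)=0$ and, for $m\neq0$,
\[
N(m):=u\,e^{\theta\varphi(v/u)},\qquad
\varphi(z):=\begin{cases}z,&0\le z\le1,\\ 1+\log z,&z\ge1.\end{cases}
\]
The function $\varphi$ is increasing and concave, with $\varphi'(z)\le1$ and $z\varphi'(z)=z\wedge1$. Since $\theta\le\frac12$, we have $(1+z)^\theta\le e^{\theta\varphi(z)}\le2+z$. Jensen's inequality for $m^\pm/u$ gives $\|m\|_\theta\le2u(1+v/u)^\theta$. Therefore
\begin{equation}\label{comp}
u\le\tfrac12\|m\|_\theta\le N(m)\le\|m\|_1 .
\end{equation}

\begin{lemma}\label{key}
We have $N(P^*m)\le e^{\theta a}N(m)$, where
\begin{equation}\label{a}
a:=\begin{cases}\kappa+\gamma-1,&\eta\ge\delta,\\ \kappa+(\gamma-1)^+,&\eta<\delta.\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
We may assume $u'>0$. Put $z=v/u$ and $q=u'/u\in(0,1]$. By Lemma \ref{two}, $v'/u'\le(\gamma z+\kappa)/q$. Using first $y\varphi'(y)\le1$, and then the tangent to $\varphi$ at $z$, we get
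\[
\varphi(v'/u')\le\varphi(\gamma z+\kappa)-\log q
\le\varphi(z)+(\gamma-1)(z\wedge1)+\kappa-\log q .
\]
As $1/\theta-1=1/\delta$, this gives
\[
\frac1\theta\log\frac{N(P^*m)}{N(m)}\le\frac{\log q}{\delta}+(\gamma-1)(z\wedge1)+\kappa .
\]
The right side is always at most $(\gamma-1)^++\kappa$. If $\eta\ge\delta$, Lemma \ref{two} gives $\log q\le q-1\le\delta\,(z\wedge1-1)$. The right side is then at most $\gamma(z\wedge1)-1+\kappa\le\gamma-1+\kappa$.
\end{proof}

Now take any times $t_0\ge t_1\ge\cdots\ge t_n$. Let $\kappa_i=K_i/R$, and let $a_i$ be the number \eqref{a} for the kernel $P(t_{i-1},t_i)$. Put
\[
S_j=\sum_{i=1}^ja_i,\qquad D_j=\sum_{i=1}^j(\gamma_i-1)\le S_j,\qquad D_n^*=\max_{0\le j\le n}D_j\ge0 .
\]

\begin{proposition}\label{iter}
Under Assumption \ref{A1},
\begin{align}
\|P^*(t_0,t_n)m\|_\theta&\le2\,e^{\theta S_n}\|m\|_1,\label{P1}\\
\|P^*(t_0,t_n)m\|_1&\le6\,(1+\kappa_1+\cdots+\kappa_n)\,e^{\theta S_n+D_n^*}\|m\|_1.\label{P2}
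\end{align}
\end{proposition}

\begin{proof}
Let $m_j=P^*(t_j,t_n)m$, $u_j=u(m_j)$ and $v_j=v(m_j)$. By Lemma \ref{key} and \eqref{comp},
\[
u_j\le\tfrac12\|m_j\|_\theta\le N(m_j)\le e^{\theta(S_n-S_j)}\|m\|_1 .
\]
The case $j=0$ is \eqref{P1}.

Call $E:=e^{\theta S_n+D_n^*}\|m\|_1$. Since $D_j\le\theta S_j+D_n^*$, we have $e^{D_j}u_j\le E$ for $0\le j\le n$, and $e^{D_n}v_n\le E$. Iterate $v_{j-1}\le\gamma_jv_j+\kappa_ju_j$, using $\gamma_i\le e^{\gamma_i-1}$ and $D_{j-1}\le D_j+1$. This gives
\[
v_0\le e^{D_n}v_n+\sum_{j=1}^n\kappa_je^{D_{j-1}}u_j\le\Big(1+e\sum_{j=1}^n\kappa_j\Big)E .
\]
Now \eqref{P2} follows from $\|m_0\|_1\le2(u_0+v_0)$ and $u_0\le E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i). By the definition of $a_i$,
\[
\frac{S_n}{n}\le\frac KR+\Big(1-\frac{n^\delta}{n}\Big)(\gamma-1)^+-\frac{n^\delta}{n}\,(1-\bar\gamma_n^\delta).
\]
The inequalities in \eqref{H1} are strict, so
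\begin{equation}\label{neg}
\limsup_{k\to\infty}S_{n_k}/n_k<-c .
\end{equation}
Also $\kappa_1+\cdots+\kappa_n=O(n)$, and $D_n^*=o(n)$ under \eqref{H3}. For $t=t_0$, \eqref{C1} therefore follows from \eqref{P1} if $p=\theta$, and from \eqref{P2} if $p=1$.

For general $t$, let $i_0$ be the least index with $t_{i_0}\le t$, and use the times $t\ge t_{i_0}>\cdots>t_{n_k}$. This removes $i_0$ steps and adds one. The quantities $S$, $D^*$ and $\sum\kappa_i$ then increase by at most a constant depending on $t$, which is absorbed in $C_t$.

(ii). For $\lambda\in\mathcal P(\mathbb X)$ and $t_{n_k}\le t$, part (i) gives
\begin{equation}\label{one}
\|P(t,t_{n_k},x,\cdot)-P^*(t,t_{n_k})\lambda\|_p\le C_t\,r^{n_k}\Big(2+\frac{V(x)+\lambda(V)}{R}\Big).
\end{equation}
Take $x=x_0$ and $\lambda=P(t_{n_k},t_{n_j},x_0,\cdot)$ with $j\ge k$, so that $\lambda(V)\le\ell$. We see that $P(t,t_{n_k},x_0,\cdot)$ is Cauchy in total variation. Let $\mu_t$ be its limit. Since $P^*(t,s)$ is continuous in total variation, $\mu$ is an entrance measure. Passing to the limit in the integral of $V\wedge M$, and then letting $M\to\infty$, gives $\mu_{t_{n_k}}(V)\le\ell$. Hence $\mu\in\mathcal M_{\mathcal A}$, and \eqref{one} with $\lambda=\mu_{t_{n_k}}$ is \eqref{C2}.

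If $\mu'\in\mathcal M_{\mathcal A}$ is any entrance measure, \eqref{one} with $\lambda=\mu'_{t_{n_k}}$ shows that $P(t,t_{n_k},x_0,\cdot)\to\mu'_t$. So $\mu'=\mu$.

Finally, \eqref{H3} is obvious if $\gamma\le1$. For large $k$ and $n_k\le n<n_{k+1}$, \eqref{neg} gives $D_n\le S_{n_k}+\gamma(n-n_k)\le\gamma(n_{k+1}-n_k)$. This yields \eqref{H3} when $n_{k+1}/n_k\to1$.
\end{proof}

\begin{remark}\rm
Under \eqref{old} we have $r<e^{-\theta K/R}$. So for $K>0$ the rate may be taken to depend on $(\delta,K,R)$ alone. If $\phi\ge0$ and $\liminf_k n_k/\phi(t-t_{n_k})>0$, then $r^{n_k}\le C_t'e^{-\lambda\phi(t-t_{n_k})}$ for some $\lambda>0$. This gives the geometric, subgeometric and supergeometric rates of \cite[Theorem 1.2]{FQZ}, in the norm $\|\cdot\|_p$.
\end{remark}

\section{Convergence to entrance measures for SDEs without density estimates}\label{S3}

Consider on $\mathbb R^d$ the equation
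\begin{equation}\label{SDE}
dX_t=b(t,X_t)\,dt+\sigma(t,X_t)\,dW_t ,
\end{equation}
where $W$ is a $d$-dimensional Brownian motion, and let $V(x)=|x|^2$. The following assumption is implied by \cite[Assumptions 3 and 6]{FQZ}. It does not require polynomial growth of $b$.

\begin{condition}\label{A2}
The coefficients $b,\sigma$ are continuous, and:
\begin{description}
\item[(i)] $\sigma\sigma^\top\le\Gamma_1I$, and $\sigma$ is $\Gamma_1$-Lipschitz in $x$ for the Hilbert--Schmidt norm;
\item[(ii)] $b$ is locally Lipschitz in $x$, uniformly in $t$, and $B(M):=\sup_{t\in\mathbb R,\,|x|\le M}|b(t,x)|<\infty$ for all $M$;
\item[(iii)] $\langle x,b(t,x)\rangle\le\alpha_t|x|^2+\Lambda_t$ for continuous $\alpha$ and $\Lambda\ge0$, and there are $\Delta,G>0$ and $\bar\alpha<0$ such that, for all $t$,
\[
\int_t^{t+\Delta}\alpha_w\,dw\le\bar\alpha,\qquad\int_t^{t+\Delta}(\alpha_w^++\Lambda_w)\,dw\le G .
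\]
\end{description}
\end{condition}

We call $[s,s+\Delta]$ \emph{nondegenerate} if $\sigma\sigma^\top\ge\Gamma_1^{-1}I$ on $[s,s+\Delta]\times\mathbb R^d$.

\begin{theorem}\label{sde}
Suppose Assumption \ref{A2} holds.
\begin{itemize}
\item[(i)] If there are nondegenerate intervals $[s,s+\Delta]$ with $s$ arbitrarily negative, then \eqref{SDE} has exactly one entrance measure $\mu$ in $\mathcal M_{\mathbb R}$, and $\mu$ is weakly continuous.
\item[(ii)] If all these intervals are nondegenerate, there are $\beta,C,\lambda>0$, depending only on $(d,\Gamma_1,B,\Delta,G,\bar\alpha)$, such that
\[
\rho_\beta\big(P(t,s,x,\cdot),\mu_t\big)\le C(1+|x|^2)e^{-\lambda(t-s)}\qquad\text{for all }t\ge s,\ x\in\mathbb R^d .
\]
\end{itemize}
\end{theorem}

We begin with the standard moment bounds. Let $X_s=x$ and $T=s+\Delta$. By It\^o's formula,
\[
e^{-2\int_s^t\alpha^+_w\,dw}|X_t|^2+\int_t^T(2\Lambda_w+d\Gamma_1)\,dw,\qquad s\le t\le T,
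\]
is a nonnegative local supermartingale up to the explosion time. So there is no explosion, and
\begin{equation}\label{max}
\mathbf P\Big(\sup_{s\le t\le T}|X_t|\ge M\Big)\le M^{-2}e^{2G}\big(|x|^2+2G+d\Gamma_1\Delta\big).
\end{equation}
It\^o's formula and Fatou's lemma also give, for all $t\ge s$,
\[
\mathbf E|X_t|^2\le\gamma(t,s)|x|^2+\int_s^t\gamma(t,w)(2\Lambda_w+d\Gamma_1)\,dw,\qquad
\gamma(t,s):=e^{2\int_s^t\alpha_w\,dw}.
\]
Since $\gamma(t,s)\le e^{2G+2\bar\alpha\lfloor(t-s)/\Delta\rfloor}$, summing a geometric series gives
\begin{equation}\label{drift}
P(t,s)V\le\gamma(t,s)V+K,\qquad K:=\frac{e^{2G}(2G+d\Gamma_1\Delta)}{1-e^{2\bar\alpha}} .
\end{equation}

Assumption \ref{A1} (ii) asks only for the overlap of two transition probabilities, so the density bound of \cite[Section 3]{FQZ} is not needed. The next proof is a localized form of Wang's coupling by change of measure with a singular drift \cite{Wa}. For overlap estimates by Girsanov's theorem, see also Veretennikov \cite{Ve}.

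\begin{lemma}\label{overlap}
For each $R>0$ there is $\delta\in(0,1)$, depending only on $(R,d,\Gamma_1,B,\Delta,G)$, such that on every nondegenerate interval $[s,T]$, $T=s+\Delta$,
\[
\|P(T,s,x,\cdot)-P(T,s,y,\cdot)\|_{TV}\le2(1-\delta)\qquad\text{for }|x|^2,|y|^2\le R .
\]
\end{lemma}

\begin{proof}
Let $X$ solve \eqref{SDE} with $X_s=x$, and let $U$ solve
\[
dU_t=\frac{\sigma(t,X_t)-\sigma\big(t,X_t-(T-t)U_t\big)}{T-t}\,dW_t,\qquad U_s=\frac{x-y}{\Delta}.
\]
The coefficient is adapted, is $\Gamma_1$-Lipschitz in $U$, and vanishes at $U=0$. Hence $U$ exists as a continuous martingale on $[s,T]$, with $\mathbf E|U_T|^2\le e^{\Gamma_1^2\Delta}|U_s|^2$. Put $Y_t=X_t-(T-t)U_t$. Then $Y_s=y$, $Y_T=X_T$, and
\[
dY_t=\big(b(t,X_t)+U_t\big)dt+\sigma(t,Y_t)\,dW_t .
\]

Let $\tau$ be the first time in $[s,T]$ at which $|X_t|\vee|U_t|\ge M$, with $\inf\emptyset=\infty$. By \eqref{max} and Doob's inequality we can fix $M$, depending only on the stated data, so that $\mathbf P(\tau\le T)\le\frac14$. The process
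\[
h_t=1_{\{t<\tau\}}\,\sigma(t,Y_t)^{-1}\big(b(t,X_t)-b(t,Y_t)+U_t\big)
\]
is bounded by $H:=\Gamma_1^{1/2}\big(2B((1+\Delta)M)+M\big)$. Set
\[
Z=\exp\Big(-\int_s^T\langle h_t,dW_t\rangle-\frac12\int_s^T|h_t|^2dt\Big).
\]
By Girsanov's theorem, $\widetilde W=W+\int_s^\cdot h_t\,dt$ is a Brownian motion on $[s,T]$ under $\mathbf Q=Z\mathbf P$. Let $\widetilde Y$ solve \eqref{SDE} from $y$ with noise $\widetilde W$. The process $Y$ solves the same equation up to time $\tau\wedge T$. By pathwise uniqueness, $\widetilde Y_T=Y_T=X_T$ on $\{\tau>T\}$.

We have $\mathbf EZ^{-1}\le e^{H^2\Delta}$. With $\varepsilon=\frac14e^{-H^2\Delta}$, the event $F=\{\tau>T,\ Z\ge\varepsilon\}$ therefore has $\mathbf P(F)\ge\frac12$. Both $P(T,s,x,\cdot)=\mathbf P(X_T\in\cdot)$ and $P(T,s,y,\cdot)=\mathbf Q(\widetilde Y_T\in\cdot)$ dominate the measure $\varepsilon\,\mathbf P(F\cap\{X_T\in\cdot\})$. So $\delta=\varepsilon/2$ works.
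\end{proof}

\begin{proof}[Proof of Theorem \ref{sde}]
Put $\gamma^*=e^{\bar\alpha}$ and $R=4K/(1-\gamma^*)$, and take $\delta$ from Lemma \ref{overlap}. Assumption \ref{A1} holds by \eqref{drift}, with $\eta=\delta$ on nondegenerate intervals of length $\Delta$ and $\eta=0$ on all other intervals.

(i). Choose a partition whose odd steps are nondegenerate intervals of length $\Delta$. Make the even steps longer than $\Delta$, and so long that $\gamma_i\le1$. Then $\gamma\le1$, $n^\delta\ge n/2$ and $\bar\gamma_n^\delta\le e^{2\bar\alpha}<\gamma^*$. Theorem \ref{main} applies with $n_k=k$, $\varpi=\frac13$ and $x_0=0$. It gives a unique entrance measure $\mu$ in $\mathcal M_{\mathcal A}\supset\mathcal M_{\mathbb R}$. As $\mu_t$ is the limit of $P(t,t_n,0,\cdot)$, \eqref{drift} gives $\mu_t(V)\le K$ for all $t$. For $t\ge s$, $\mu_t$ is the law at time $t$ of the continuous solution started from $\mu_s$, so $\mu$ is weakly continuous.

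(ii). Apply \eqref{P2} to the times $t,t-\Delta,\dots,t-n\Delta,s$, where $n=\lfloor(t-s)/\Delta\rfloor$. The first $n$ steps have $\gamma_i<1$ and $a_i\le-\frac34(1-\gamma^*)$. The last step has $\gamma_{n+1}\le e^{2G}$. Hence $\|P^*(t,s)m\|_1\le Ce^{-\lambda(t-s)}\|m\|_1$, with constants depending only on the stated data. Take $m=\delta_x-\mu_s$ and $\beta=1/R$.
\end{proof}

\section{An example where the weighted distance diverges}\label{S4}

\begin{proof}[Proof of Theorem \ref{counter}]
Let $\mathbb X=[0,\infty)$, $V(x)=x$, $t_n=-n$ and $K=1$. Given $\gamma>1$, choose the following in order:
\begin{itemize}
\item $\gamma^*\in(1/\gamma,1)$, and $\varpi<1$ with $\varpi(1-\gamma^*)>(1-\varpi)(\gamma-1)$;
\item $R$ so large that $c>K/R$, which is \eqref{old};
\item an integer $L\ge4$ with $2/(L-1)<1-\varpi$;
\item $\delta\in(0,1)$ with $\gamma(1-\delta)^L>1$.
\end{itemize}

Step $i\ge1$ leads from time $t_i$ to time $t_{i-1}$. If $L^l<i\le3L^l$ for some integer $l\ge0$, the step is \emph{expanding}: it sends $x$ to $\gamma x$. For such a step we take $(\gamma_i,K_i,\eta_i)=(\gamma,1,0)$.

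Every other step fixes $0$. It sends $x>0$ to $0$ with probability $\delta$, and to $(x/\gamma)\vee1$ with probability $1-\delta$. For such a step we take $(\gamma_i,K_i,\eta_i)=(1/\gamma,1,\delta)$. The minorization holds on all of $\mathbb X$, with $\nu=\delta_0$.

To obtain a transition function in continuous time, perform step $i$ at the instant $t_{i-1}$ and keep the process still at all other times. A bounded interval contains finitely many steps. So the drift and minorization conditions hold for every other pair $t\ge s$, with $\eta(t,s)=0$.

Let $n_k=L^k$. At most $2n_k/(L-1)$ of the indices $i\le n_k$ are expanding, and $\bar\gamma^\delta_{n_k}=1/\gamma$. Thus \eqref{H1} holds. The point $x_0=0$ is absorbing, so $\ell=0$ and the entrance measure in $\mathcal M_{\mathcal A}$ is $\mu_t\equiv\delta_0$. All hypotheses of \cite[Theorem 1.1]{FQZ} are satisfied.

Start the process from $1$ at time $-L^k$. With probability at least $(1-\delta)^{L^k}$, it does not jump to $0$ by time $0$. On this event it stays in $[1,\infty)$. The steps with $L^{k-1}<i\le3L^{k-1}$ multiply its position by $\gamma^{2L^{k-1}}$. Each of the remaining $L^{k-1}$ steps multiplies it by at least $1/\gamma$. Its position at time $0$ is therefore at least $\gamma^{L^{k-1}}$, and
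\[
\rho_\beta\big(P(0,t_{n_k},1,\cdot),\delta_0\big)\ge\beta\big(\gamma(1-\delta)^L\big)^{L^{k-1}}\longrightarrow\infty .\qedhere
\]
\end{proof}

\begin{remark}\rm
The same computation shows that the distance $\|\cdot\|_p$ diverges whenever $p>L|\log(1-\delta)|/\log\gamma$. Since $L$ does not depend on $\delta$, the exponent $\theta$ in Theorem \ref{main} has the correct order as $\delta\to0$.
\end{remark}

\begin{remark}\rm
The error in \cite{FQZ} lies in Lemma 2.2 there, which extends the one-step constant of \cite{HM} to $\gamma>1$ without proof. For the map $x\mapsto\gamma x$, with $V(x)=x$ and $K=\eta=0$, that lemma bounds the growth of $\rho_\beta$ by the factor $(2+\beta\gamma R)/(2+\beta R)$. But the pair $\delta_x,\delta_0$ grows by the factor $(2+\beta\gamma x)/(2+\beta x)$, which is larger as soon as $x>R$.
\end{remark}

\addcontentsline{toc}{section}{References}
\begin{thebibliography}{99}

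\bibitem{ADO} {\sc M.~Arnaudon, P.~Del Moral, and E.~M. Ouhabaz}, {\em A Lyapunov approach to stability of positive semigroups: an overview with illustrations}, arXiv:2301.03484.

\bibitem{CM} {\sc J.~A. Ca\~nizo and S.~Mischler}, {\em Harris-type results on geometric and subgeometric convergence to equilibrium for stochastic semigroups}, J. Funct. Anal., 284 (2023), Paper No. 109830; arXiv:2110.09650.

\bibitem{DMR} {\sc R.~Douc, E.~Moulines, and J.~S. Rosenthal}, {\em Quantitative bounds on convergence of time-inhomogeneous Markov chains}, Ann. Appl. Probab., 14 (2004), pp.~1643--1665.

\bibitem{Dy} {\sc E.~B. Dynkin}, {\em Sufficient statistics and extreme points}, Ann. Probab., 6 (1978), pp.~705--730.

\bibitem{FQZ} {\sc C.~Feng, B.~Qu, and H.~Zhao}, {\em Entrance measures for semigroups of time-inhomogeneous SDEs: possibly degenerate and expanding}, arXiv:2307.07891. Statements and numbering refer to the version of July 2023.

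\bibitem{HM} {\sc M.~Hairer and J.~C. Mattingly}, {\em Yet another look at Harris' ergodic theorem for Markov chains}, in Seminar on Stochastic Analysis, Random Fields and Applications VI, Progr. Probab. 63, Birkh\"auser, Basel, 2011, pp.~109--117.

\bibitem{HMS} {\sc M.~Hairer, J.~C. Mattingly, and M.~Scheutzow}, {\em Asymptotic coupling and a general form of Harris' theorem with applications to stochastic delay equations}, Probab. Theory Related Fields, 149 (2011), pp.~223--259.

\bibitem{Je} {\sc D.~C. Jerison}, {\em Quantitative convergence rates for reversible Markov chains via strong random times}, arXiv:1908.06459.

\bibitem{LL} {\sc Z.~Liu and D.~Lu}, {\em Ergodicity of inhomogeneous Markov processes under general criteria}, arXiv:2307.13064.

\bibitem{LR} {\sc A.~Lovas and M.~R\'asonyi}, {\em Markov chains in random environment with applications in queueing theory and machine learning}, arXiv:1911.04377.

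\bibitem{Ro} {\sc J.~S. Rosenthal}, {\em Minorization conditions and convergence rates for Markov chain Monte Carlo}, J. Amer. Statist. Assoc., 90 (1995), pp.~558--566.

\bibitem{Tr} {\sc L.~Truquet}, {\em Ergodic properties of some Markov chains models in random environments}, arXiv:2108.06211.

\bibitem{Ve} {\sc A.~Veretennikov}, {\em Note on local mixing techniques for stochastic differential equations}, arXiv:2010.09833.

\bibitem{Wa} {\sc F.-Y. Wang}, {\em Harnack inequality for SDE with multiplicative noise and extension to Neumann semigroup on nonconvex manifolds}, Ann. Probab., 39 (2011), pp.~1449--1467.

\end{thebibliography}

\end{document}
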